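# Recombination of vortex quadrupoles at every radius in nonrotating trapped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a vortex quadrupole in a two-dimensional harmonic trap show recombination, annihilation and exchange, separated by radii reported to be proportional to the Thomas-Fermi radius $R_{TF}$. We derive the recombination regime rigorously from the Gross-Pitaevskii equation, for isotropic and anisotropic traps. For every fixed starting radius $r_0<R_{TF}$ and every sufficiently large condensate, there are quadrupoles with vanishingly small excess energy that meet at the centre, change partners and return. Boundaries at a fixed fraction of $R_{TF}$ therefore cannot persist at large atom number. For small $r_0/R_{TF}$, all such quadrupoles recombine. We determine the trajectory, the period and the closest approach. The latter is of order $R_{TF}(\zeta/R_{TF})^{r_0^2/R_{TF}^2}$, where $\zeta$ is the healing length.

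## Introduction

Encounters between quantized vortices of opposite charge control how a two-dimensional (2D) superfluid turns vortex energy into sound. In a trapped Bose-Einstein condensate (BEC) these encounters are shaped by the inhomogeneous density. An isolated vortex follows a line of constant density [1], while a close pair travels as a dipole. Point-vortex models combine the two effects, and their energy keeps the members of a dipole apart [2]. Energy balance also makes a dipole shrink when it enters denser fluid [3,4]. In a uniform condensate, simulated head-on collisions of dipoles end in a change of partners when the separation exceeds a few healing lengths, and in annihilation otherwise [5].

The symmetric quadrupole combines all these processes. Yang, Hu, Zou and Liu [6] simulated it with the Gross-Pitaevskii (GP) equation and found three regimes, determined by the radial position of the vortices. Recombination occurred below $0.71R_{TF}$, annihilation in a narrow band above it, and exchange beyond $0.72R_{TF}$. Varying the size of the cloud, they found both boundaries proportional to the Thomas-Fermi (TF) radius $R_{TF}$.

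Rigorous vortex dynamics is available for uniform backgrounds [7–9] and for backgrounds that flatten as the core size vanishes [10]. For a harmonic trap, Jerrard and Smets [11] proved that vortices follow level lines of the density until the first collision. Two members of a quadrupole collide, in that sense, as soon as they reach an axis. Their theorem therefore stops before the dipoles set out for the centre.

In this paper we follow the GP solution through a complete recombination cycle, during which the vortex separation changes by a power of $\zeta/R_{TF}$. We use the excess-energy method of Refs. [7,8,11]. The new ingredient is a corrected momentum, tested against an almost conformal vector field. It shows that an expanding vortex configuration hardly amplifies sound. The paper is organized as follows. The theoretical model section defines the states that we consider. The following section states and proves the theorem and applies it to the regime boundaries. A conclusion closes the paper.

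## Theoretical model

We measure lengths in units of $R_{TF}$ along $x_1$, time in units of $mR_{TF}^2/\hbar$, and density in units of its central TF value. With the chemical potential removed, the GP equation reads

$$i\partial_t\psi=-\tfrac12\Delta\psi+\frac{1}{2\varepsilon^2}\left(U+|\psi|^2-1\right)\psi,\qquad U=x_1^2+\Lambda^2x_2^2. \tag{1}$$

Here $\Lambda=\omega_y/\omega_x$ is fixed and $\varepsilon=\zeta/R_{TF}\propto N^{-1/2}$, where $\zeta$ is the central healing length and $N$ the atom number. Finite-energy solutions exist for all time. We put $L=\ln(1/\varepsilon)$, $\rho_0=(1-U)_+$ and $\Omega=\{U<1\}$.

Let $\eta$ be the positive ground state and $\rho=\eta^2$. The estimates of Ref. [12], Proposition 2.1, give

$$\|\rho-\rho_0\|_{L^1\cap L^\infty}\le C\varepsilon^{1/3},\qquad \|\rho-\rho_0\|_{C^1(K)}\le C_K\varepsilon^2 \tag{2}$$

for compact $K\subset\Omega$. The equation for $\eta$ then bounds $\rho$ in $C^2(K)$.

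We take $\psi$ even in $x_1$ and in $x_2$. A positive vortex at a point $b$ of the quadrant $Q=\{x_1,x_2>0\}$ then has three images, and the four charges alternate. Integrals are taken over $Q$. Vector fields are extended by reflection and are tangent to the axes.

Write $\langle z,z'\rangle=\mathrm{Re}\,\bar zz'$ and $a^\perp=(-a_2,a_1)$. Following Ref. [13], set $u=\psi/\eta$, $n=|u|^2$ and $j=\langle iu,\nabla u\rangle$. Then

$$i\partial_tu=F:=-\frac{\operatorname{div}(\rho\nabla u)}{2\rho}+\frac{\rho(n-1)u}{2\varepsilon^2},\qquad \partial_t(\rho n)+\operatorname{div}(\rho j)=0, \tag{3}$$

and the following energy is conserved:

$$E=\int e,\qquad e=\frac\rho2|\nabla u|^2+\frac{\rho^2(n-1)^2}{4\varepsilon^2}.$$

**Reference flow.** Let $\mathcal G$ be the Dirichlet Green function in $\Omega$, with $-\operatorname{div}(\rho_0^{-1}\nabla\mathcal G)=2\pi\delta_{x'}$. Conjugation by $\sqrt{\rho_0}$ turns this operator into a Schrödinger operator, so it has the classical form [14]

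$$\mathcal G(x,x')=\sqrt{\rho_0(x)\rho_0(x')}\,\left[-\mu(x,x')\ln|x-x'|+\Gamma(x,x')\right].$$

The functions $\mu$ and $\Gamma$ are smooth and symmetric in $\Omega\times\Omega$, and $\mu=1+O(|x-x'|^2)$.

The function $\rho_0^2$ is a supersolution. The maximum principle and rescaled interior estimates therefore give the *edge bound*: a solution of the homogeneous equation near $\partial\Omega$, with zero boundary values, is $O(\rho_0^2)$ and has gradient $O(\rho_0)$.

Let $G_b$ be the signed sum of $\mathcal G(\cdot,b')$ over $b$ and its images. Put

$$v=-\nabla^\perp G_b/\rho_0,\qquad y=x-b,\qquad d=b_1b_2/|b|,\qquad s=1/(b_1b_2).$$

Thus $d$ is comparable to $\min(b_1,b_2)$, and $s|b|=1/d$. In $Q\cap\Omega$ we have $\operatorname{curl}v=2\pi\delta_b$ and $|v|\le C/|y|$. In $Q\cap K$ we also have $|\nabla_xv|+|\nabla_bv|\le C/|y|^2$. For $|y|\le d/2$,

$$G_b=\sqrt{\rho_0(x)\rho_0(b)}\,\left[-\mu(x,b)\ln|y|+S(x,b)\right], \tag{4}$$

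where $S$ is smooth and symmetric, and $|\nabla_xS|\le C/d$. We write $S_0(b)=S(b,b)$.

Let $\gamma$ be the core constant of the unit vortex [15], and let $B_a$ be the disc of radius $a$ about $b$. Define

$$H_a=\rho_0(b)\left[\pi\ln\frac{a\sqrt{\rho_0(b)}}{\varepsilon}+\gamma\right],\qquad H(b)=H_a+\pi\rho_0(b)(S_0-\ln a).$$

The function $H$ does not depend on $a$. Green's formula gives

$$\frac12\int_{\Omega\setminus B_a}\rho_0|v|^2+H_a=H(b)+O\!\left(\frac{a|\ln a|}{d}\right). \tag{5}$$

Summing the logarithms of the three images gives

$$H=\pi\rho_0(b)\,\Theta,\qquad \Theta=\ln(2d/\varepsilon)+f(b). \tag{6}$$

Here $f$ is independent of $\varepsilon$ and $f(0)=\gamma/\pi$. On compact subsets of $\Omega$, the functions $\nabla f$ and $b_k\partial_k(b_l\partial_lf)$ are bounded.

**Quadrupole states.** Fix $b^0\in Q$ with $\alpha=U(b^0)<1$. In an isotropic trap $\alpha=r_0^2/R_{TF}^2$. Put $h=\varepsilon^{(1-\alpha)/24}$ and $\Omega_h=\{\rho_0>h\}$. We consider points $b$ with

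$$U(b)\le(1+\alpha)/2,\qquad d\ge\varepsilon h^{-12}=\varepsilon^{(1+\alpha)/2}. \tag{7}$$

Define the excess energy and the vorticity error by

$$\Sigma=E-H(b),\qquad J_b=\sup_\phi\left|\int\phi\operatorname{curl}j-2\pi\phi(b)\right|.$$

The supremum is over $\phi$ with $|\nabla\phi|\le1$ that vanish outside $Q\cap\Omega_h$.

- We call $u$ a *quadrupole at $b$* if $J_b\le\varepsilon h^{-3}$ and $\Sigma\le h^{5/4}$.
- We call it *clean* if $J_b\le\varepsilon h^{-2}$ and $\Sigma\le h^{4/3}$.

Constants $C,c>0$ do not depend on $\varepsilon$ or $b$. We write $A\lesssim B$, or $A=O^*(B)$, if $|A|\le C_\delta\varepsilon^{-\delta}B$ for every $\delta>0$. The core radius will be $r=\varepsilon h^{-6}$, so that $\varepsilon/r=h^6$ and $r/d\le h^6$.

Clean states exist at every such $b$. Take a phase with gradient $v$, extended in a Lipschitz way outside $\Omega$. Take as modulus the unit-vortex profile of width $\varepsilon/\sqrt{\rho_0(b)}$, joined to 1 at $|y|=r$. Equations (2) and (5) give $\Sigma\lesssim h^3$, and $J_b\le\|(1-n)v\|_{L^1}\lesssim\varepsilon$.

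We use two results of Jerrard and Spirn [16] (Theorems 1.2′ and 1.3, and Lemma 6.8). Let

$$E_a=\int_{B_a}\tfrac12|\nabla u|^2+\frac{(n-1)^2}{4\varepsilon^2}.$$

Let $m_b$ be the supremum defining $J_b$, taken over $\phi$ that vanish outside $B_a$. Assume $m_b\le a/4$ and $a\gg\varepsilon$.

- **(JS1)** $E_a\ge\pi\ln(a/\varepsilon)+\gamma-C(\varepsilon/a)\sqrt{\ln(a/\varepsilon)}-Cm_b/a$.
- **(JS2)** If $E_a\le\pi\ln(a/\varepsilon)+C_0$, then $m_\xi\le C(C_0)\,\varepsilon\ln(a/\varepsilon)$ for some $\xi\in B_{a/2}$.

## Analytical results and analysis

We first recall how the single vortex and the dipole appear in the reduced flow $V=-\nabla^\perp H/(2\pi\rho_0)$. With $\sigma_k=V_k/b_k$, Eq. (6) gives

$$\frac{\sigma_1}{s}=\frac{b_1^2}{2|b|^2}-\frac{\Lambda^2\Theta b_2^2}{\rho_0}+O(b_2),\qquad \frac{\sigma_2}{s}=-\frac{b_2^2}{2|b|^2}+\frac{\Theta b_1^2}{\rho_0}+O(b_1). \tag{8}$$

Away from the axes the terms containing $\Theta$ dominate and produce precession. Near the $x_1$-axis, $V_1\approx1/(2b_2)$ is the speed of a dipole.

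We say that a solution performs a *cycle* if it is a quadrupole at a $C^1$ point $b(t)$ that moves as follows. It starts within $h$ of $b^0$ and follows the arc $U=\alpha+o(1)$ to the $x_2$-axis. It runs inward along that axis and then outward along the $x_1$-axis. Finally it returns along the arc to within $h$ of $b^0$. The vortex changes partners at the centre, so this is the recombination of Ref. [6].

**Theorem.** *Fix $\Lambda>0$ and $b^0\in Q$ with $\alpha=U(b^0)<1$. The following statements hold for all sufficiently small $\varepsilon$.*

*(i) Some solution of Eq. (1) performs a cycle and is clean throughout.*

*(ii) Let $b^c$ lie on the diagonal $b_1=b_2$, with $|b^c|\asymp\varepsilon^\alpha$ and $H(b^c)=H(b^0)$. Every clean quadrupole at $b^c$, evolved backward and forward in time, generates a cycle.*

*(iii) There is $c_*(\Lambda)>0$ such that, if $N_c\alpha\le c_*$, every clean quadrupole at $b^0$ performs $N_c$ consecutive cycles.*

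*On each of these cycles,*

$$\frac{\dot b_k}{b_k}=\sigma_k+O(h^{1/2}s),\qquad d\asymp\varepsilon^{\frac{\alpha-U(b)}{1-U(b)}}. \tag{9}$$

*The smallest distance between two vortices and the duration of the cycle are*

$$\ell_{\min}=(1+o(1))\,\varepsilon\,e^{(E-\gamma)/\pi}\asymp\varepsilon^\alpha,\qquad T=\frac{\pi(1-\alpha)}{2\Lambda L}\left(1+O\!\left(\frac{\ln L}{L}\right)\right). \tag{10}$$

The proof has five steps.

### Step 1. What the excess energy controls

Put $D=\nabla-iv$, $\Sigma^*=\Sigma+h^{3/2}$ and $O_a=Q\cap\Omega_h\setminus B_a$. Define

$$\mathcal R_a=\int_{O_a}\left[\frac\rho2|Du|^2+\frac{\rho^2(n-1)^2}{4\varepsilon^2}\right]+\int_{Q\setminus\Omega_h}e,\qquad \mathcal C_a=\int_{B_a}e-H_a.$$

A hat denotes convolution with a smooth, nonnegative, radial kernel of mass one and radius $\varepsilon^3$. Let $\hat v=\langle i\hat u,\nabla\hat u\rangle/|\hat u|^2$ be the phase gradient of $\hat u$. Separating a smooth phase from a small remainder is a device also used in Ref. [17].

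**Lemma 1.** *Let $u$ be a quadrupole at $b$.*

*(a) We have $\Sigma^*\ge h^{3/2}/2$, and $\mathcal R_a+|\mathcal C_a|\le C\Sigma^*$ for $r\le a\le8r$.*

*(b) On $O_{2r}$ we have $||\hat u|-1|\le h^{1/9}$, and $\hat v$ has circulation $2\pi$ around $b$. For $Y$ supported in $\overline{O_{2r}}$,*

$$\int Y\cdot(j-\hat v)\lesssim\varepsilon h^{-3/2}\|Y\|_\infty+\varepsilon^2\|\operatorname{div}Y\|_\infty. \tag{11}$$

*(c) There is a point $\xi$ with $J_\xi\lesssim\varepsilon h^{-3/2}$.*

*Proof.* (a) Since $E\le CL$, we have $\|\rho(n-1)\|_2\lesssim\varepsilon$ and $\|\nabla u\|_{L^2(K)}\lesssim1$. On a bounded set $\mathcal S\subset\{\rho_0<2h\}$, Eq. (2) gives $\int_{\mathcal S}\rho n\le Ch^2$. Since $j-v=\langle iu,Du\rangle+(n-1)v$, the Cauchy-Schwarz inequality yields

$$\int_{\mathcal S\cap\Omega_h}\rho|j-v|+\int_{\mathcal S\setminus\Omega_h}\rho|j|\le Ch\sqrt{\mathcal R_a}+Ch^2. \tag{12}$$

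We use the pointwise identity

$$\langle\partial_iu,\partial_ku\rangle=\langle D_iu,D_ku\rangle+v_i(j-v)_k+v_k(j-v)_i+v_iv_k-(n-1)v_iv_k. \tag{13}$$

Integrate its trace over $O_a$ with weight $\rho/2$. The last term contributes $O^*(\varepsilon/r)$. In the terms with an explicit factor $v$, replacing $\rho$ by $\rho_0$ costs $O^*(h^3)$. By Eq. (5), the term $|v|^2$ gives $H-H_a+O(h^2)$.

The cross term is $-\int_{O_a}\nabla^\perp G_b\cdot(j-v)$. Define $\tilde G$ by replacing $\ln|y|$ by $\ln a$ in Eq. (4) inside $B_a$, and by cutting $G_b$ off between $\rho_0=2h$ and $\rho_0=h$. Then $|\nabla\tilde G|\lesssim1/r$, so

$$\int\nabla^\perp\tilde G\cdot(j-v)\lesssim J_b/r\le h^3.$$

Inside $B_a$ we have $|\nabla\tilde G|\lesssim1/d$ and $\|j-v\|_{L^1(B_a)}\lesssim r$, so the disc contributes $O^*(h^6)$. The outer cutoff is controlled by the edge bound and Eq. (12). Hence

$$\Sigma=\mathcal R_a+\mathcal C_a+O\!\left(h\sqrt{\mathcal R_a}+h^2\right).$$

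On $B_a$ we have $\rho=\rho_0(b)+O(r)$. Applying (JS1) with $\varepsilon/\sqrt{\rho_0(b)}$ in place of $\varepsilon$ gives $\mathcal C_a\ge-h^2$. Young's inequality completes (a).

(b) Take a disc of radius $\varepsilon h^{-1/2}$ centred at a point of $O_{2r}$. There $\rho\ge h/4$. By (a), both $\int|\nabla u|^2$ and the mean of $(n-1)^2$ over this disc are at most $Ch^{1/4}$. Poincaré's inequality on $O(L)$ dyadic discs, down to radius $\varepsilon^3$, gives $||\hat u|-1|\lesssim h^{1/8}$ at the centre.

Next use the identity

$$j-\hat v=\langle i(u-\hat u),\nabla(u+\hat u)\rangle+\nabla\langle i\hat u,u-\hat u\rangle+(|\hat u|^2-1)\hat v.$$

On $O_{2r}$, the $L^2$ norms of $\nabla u$, $\nabla\hat u$ and $\hat v$ are $O^*(h^{-1/2})$. Those of $u-\hat u$ and $|\hat u|^2-1$ are $O^*(\varepsilon^3h^{-1/2})$ and $O^*(\varepsilon/h)$, respectively. This proves Eq. (11).

Finally, test $J_b$ with $r$ times a cutoff equal to 1 on $B_{2r}$ and supported in $B_{4r}$. By Eq. (11), the circulation is $2\pi+o(1)$. It is a multiple of $2\pi$, so it equals $2\pi$.

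(c) Part (a) allows us to apply (JS2) on $B_{8r}$, which gives $\xi$. Let $\chi$ equal 1 on $B_{4r}$ and be supported in $B_{8r}$. Split a test function as $\phi=\chi(\phi-\phi(b))+\tilde\phi$. Both parts have gradient at most $C$. The first is handled by (JS2). The second is constant on $B_{4r}$, so (b) gives $\int\tilde\phi\operatorname{curl}j=2\pi\phi(b)+O^*(\varepsilon h^{-3/2})$. Adding the two proves (c). ∎

### Step 2. A corrected momentum

Let $Z$ be a vector field supported in $K$ and divergence-free on $B_{4r}$. Write $Z=\nabla^\perp\phi+Y$, where $\phi$ is compactly supported in $Q\cap\Omega_h$ and $Y=0$ on $B_{2r}$. Define

$$I_b(Z)=\int Z\cdot j-\int Y\cdot\hat v+2\pi\phi(b).$$

This does not depend on the decomposition, because $\hat v$ is curl-free with circulation $2\pi$.

Choose for $\phi$ the local stream function of $Z$ that vanishes at $b$, cut off between radii $3r$ and $4r$. Then $|\nabla\phi|+|Y|\le C\|Z\|_\infty$, and Lemma 1 gives

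$$I_b(Z)=2\pi\left(\phi(b)-\phi(\xi)\right)+O^*\!\left(\varepsilon h^{-3/2}\|Z\|_\infty+\varepsilon^2\|\operatorname{div}Z\|_\infty\right). \tag{14}$$

Here $|b-\xi|\le C\varepsilon h^{-3}$.

A *test field* is a family $X=X_b(x)$, smooth in $(x,b)$, supported in a fixed compact $K\subset\Omega$ and in $|x|\lesssim|b|$. We require $|\nabla X|\le C$ and

$$|\nabla^\nu X|\lesssim(d+|y|)^{1-\nu}\quad(\nu=2,3),\qquad |b_l\partial_{b_l}\nabla^\nu X|\lesssim|b|(d+|y|)^{-\nu}\quad(\nu=0,1).$$

Put $p=X_b(b)$, and correct $\rho_0X$ near the core:

$$Z=\rho_0X+\chi\,(Z^0-\rho_0X),\qquad Z^0=\rho_0(b)p+(\nabla\rho_0(b)\cdot y)\,p-\tfrac12(\nabla\rho_0(b)\cdot p)\,y.$$

The cutoff $\chi$ equals 1 for $|y|\le d/8L$ and vanishes for $|y|\ge d/4L$. Since $|Z^0-\rho_0X|\le C|y|$, the field $Z$ obeys the same bounds as $X$.

Let $g=\operatorname{div}Z$ and $\kappa=Z\cdot\nabla\rho_0/\rho_0^2$. Let $M$ be the traceless symmetric part of $\nabla(Z/\rho_0)$. For $|y|\le d/8L$,

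$$g=0,\qquad Z/\rho_0=p-\tfrac12\kappa(b)y+O(|y|^2),\qquad |M|+|\kappa-\kappa(b)|\le C|y|. \tag{15}$$

Define

$$\theta=\|M\|_\infty+\|\kappa\|_\infty+\|\min(g,0)\|_\infty+h^{1/9}\le C.$$

The positive part of $g$ does not enter $\theta$. This is the key to the theorem, and the sign is of the same nature as in Morawetz's dilation estimate [18].

**Lemma 2.** *Let a solution be a quadrupole at a $C^1$ point $b(t)$. Put $w=\sum_l|\dot b_l|/(sb_l)$ and $I=I_b(Z)$. Then*

$$\dot I=2\pi\rho_0(b)\,p\cdot(\dot b-V)^\perp+O^*(h^{5/8}+wh^9). \tag{16}$$

*If $w\lesssim1$, there is a function $\mathcal K(t)$, with $|I|+|\mathcal K|\lesssim\varepsilon h^{-3}|b|$, such that*

$$\frac{d}{dt}(I-\mathcal K)=2\pi\rho_0(b)\,p\cdot(\dot b-V)^\perp+\mathcal Q,\qquad -C\theta\Sigma^*\le\mathcal Q\le C\Sigma^*. \tag{17}$$

*Proof.* The bound on $I$ follows from Eq. (14). The time dependence of $Z$ contributes $I_b(\partial_tZ)\lesssim w\varepsilon h^{-3}/d\le wh^9$ to $\dot I$. We may therefore freeze $Z$, $\phi$ and $Y$.

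Equation (3) gives

$$\partial_tj=2\langle F,\nabla u\rangle-\nabla\langle u,F\rangle,\qquad \partial_t\hat v=-\nabla\,\mathrm{Re}(\hat F/\hat u).$$

Also $\nabla\phi=-Z^\perp$ near $b$. Integrating by parts and using Eq. (2), we obtain

$$\dot I=2\pi\rho_0(b)\,p\cdot\dot b^\perp+S_1+S_2+O^*(\varepsilon^2+wh^9),$$

where

$$S_1=\int\left[\rho M_{ik}\langle\partial_iu,\partial_ku\rangle-\kappa e\right],\qquad S_2=\int g\left[\langle u,F\rangle-\mathrm{Re}\frac{\hat F}{\hat u}-\frac{\rho(n-1)^2}{4\varepsilon^2}\right].$$

The underlying identity involves only first derivatives of $u$. It extends from smooth to finite-energy solutions by approximation, and shows that $I$ is $C^1$.

*The term $S_2$.* The function $\rho(n-1)u$ has $W^{1,1}$ norm $O^*(1)$ on compact subsets of $\Omega$. Hence, with an error $O^*(\varepsilon)$ in $L^1(K)$,

$$\hat F=-\frac{\operatorname{div}(\rho\nabla\hat u)}{2\rho}+\frac{\rho(n-1)\hat u}{2\varepsilon^2}.$$

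Up to this error, the bracket in $S_2$ equals

$$\tfrac12\left(|\nabla u|^2-|\hat v|^2\right)+\tfrac12|\nabla\ln|\hat u||^2+\frac{\rho(n-1)^2}{4\varepsilon^2}-\frac1{4\rho}\operatorname{div}\!\left(\rho\nabla(n-1-\ln|\hat u|^2)\right).$$

Two integrations by parts show that the last term contributes $O^*(\varepsilon/d)$, because $\|\nabla^2g\|_2\lesssim1/d$. Next,

$$|\nabla u|^2-|\hat v|^2=|Du|^2-|\hat v-v|^2+2v\cdot(j-\hat v)-(n-1)|v|^2.$$

On the support of $g$ we have $|v|\lesssim1/d$. By Eq. (11), the last two terms contribute $O^*(h^9)$. Thus $S_2=\int g\mathcal P+O^*(h^9)$, where

$$\mathcal P=\tfrac12|Du|^2-\tfrac12|\hat v-v|^2+\tfrac12|\nabla\ln|\hat u||^2+\frac{\rho(n-1)^2}{4\varepsilon^2}.$$

Now $|\hat v-v|^2+|\nabla\ln|\hat u||^2=|D\hat u|^2/|\hat u|^2$. On the support of $g$, the difference $D\hat u-\widehat{Du}$ is $O^*(\varepsilon)$ in $L^2$. Lemma 1 therefore gives $\int_{\operatorname{supp}g}|\mathcal P|\le C\Sigma^*$.

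The function $g_+=\max(g,0)$ has Lipschitz constant $O^*(1/d)$. Jensen's inequality gives

$$\int g_+|\widehat{Du}|^2\le\int g_+|Du|^2+O^*(\varepsilon).$$

Since $||\hat u|-1|\le h^{1/9}$, it follows that $\int g_+\mathcal P\ge-Ch^{1/9}\Sigma^*$. Therefore $-C\theta\Sigma^*\le S_2\le C\Sigma^*$.

*The term $S_1$.* Let $r\le a\le2r$. By Eq. (15), the disc $B_a$ contributes $-\kappa(b)(H_a+\mathcal C_a)+O^*(r)$. Outside it we insert Eq. (13). The terms quadratic in $Du$ and $n-1$, together with $\kappa(b)\mathcal C_a$, are bounded by $C\theta\Sigma^*$. The term $(n-1)v_iv_k$ gives $O^*(h^6)$.

Average over $a$ with a smooth probability density. We obtain

$$S_1=\overline{\mathcal Z_a}+\mathcal L+O(\theta\Sigma^*),$$

where

$$\mathcal Z_a=\int_{Q\setminus B_a}\rho_0\left(M_{ik}v_iv_k-\tfrac12\kappa|v|^2\right)-\kappa(b)H_a,\qquad \mathcal L=\int A\cdot(j-v).$$

Here $A=\beta(|y|/r)\,\rho_0(2M-\kappa)v$, and $\beta$ rises smoothly from 0 to 1 on $[1,2]$.

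*The term $\mathcal Z_a$.* Equations (5) and (15) give $\mathcal Z_a=\mathcal Z_0+O^*(r/d)$, where $\mathcal Z_0$ is the limit as $a\to0$. The tensor $\Pi=\rho_0(v\otimes v-\frac12|v|^2\mathrm{Id})$ satisfies $\operatorname{div}\Pi=-\frac12|v|^2\nabla\rho_0$ away from $b$. So the integral in $\mathcal Z_a$ equals $-\oint_{\partial B_a}(Z/\rho_0)\cdot\Pi y/a$.

Equation (4) and the symmetry of $S$ give, as $a\to0$,

$$-\frac{\Pi y}{a\rho_0(b)}=\frac{y}{2a^3}-\frac{1}{2a}\left[\nabla S_0+(S_0-\ln a)\nabla\ln\rho_0\right](b)+o(1/a).$$

By Eq. (15), the contour integral is

$$-\pi\rho_0(b)\left[\tfrac12\kappa(b)+p\cdot\nabla S_0+\kappa(b)(S_0-\ln a)\right]+o(1).$$

The definition of $H$ now gives $\mathcal Z_0=-p\cdot\nabla H=-2\pi\rho_0(b)\,p\cdot V^\perp$.

*The term $\mathcal L$.* We have $|A|\lesssim1/|y|$ on its support, where $r\le|y|\lesssim|b|$. Hence $\mathcal L\lesssim\sqrt{\mathcal R_r}+h^6\lesssim h^{5/8}$, which proves Eq. (16).

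For Eq. (17) we turn $\mathcal L$ into a time derivative, as is done for acoustic terms in low-Mach-number limits [19]. Write $A=\rho_0\nabla q+\nabla^\perp\varphi$ in $\Omega$, where

$$\varphi=-\frac1{2\pi}\int_\Omega\mathcal G(\cdot,x')\operatorname{curl}(A/\rho_0)\,dx',\qquad \int_\Omega q=0.$$

Apply the Calderón-Zygmund and Schauder estimates on a compact $K'$ slightly larger than $K$, and the edge bound outside it. For small $\delta>0$ they give

$$\|q\|_2\le C_\delta\|A\|_{1+\delta},\qquad \|\nabla q\|_\infty+\|\nabla\varphi\|_\infty\le C_\delta\|A\|_{C^\delta},$$

$$|q|+|\nabla q|+|\nabla\varphi|/\rho_0+|\varphi|/\rho_0^2\le C\|A\|_1\quad\text{outside }K'.$$

Extend $q$ linearly to a compactly supported even function with the same bounds. The map $A\mapsto q$ is linear and independent of $b$. Since $|\nabla A|\lesssim|y|^{-2}$ and $|\partial_tA|\lesssim d^{-1}|y|^{-2}$, we obtain

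$$\|q\|_2\lesssim|b|,\qquad \|\partial_tq\|_2\lesssim1/d,\qquad \|\nabla q\|_\infty+\|\nabla\varphi\|_\infty\lesssim1/r.$$

Insert the decomposition into $\mathcal L$, integrating over $\Omega_h$. Cutting $\varphi$ off as in Lemma 1 shows that it contributes $O^*(J_b/r+h\sqrt{\mathcal R_r}+h^2)$. Also $\int_\Omega\rho_0\nabla q\cdot v=0$. Equations (2) and (12) then give

$$\mathcal L=\int\rho\,\nabla q\cdot j+O^*(h^{13/8}).$$

Put $\mathcal K=\int\rho(n-1)q\lesssim\varepsilon|b|$. By the continuity equation,

$$\int\rho\,\nabla q\cdot j=\dot{\mathcal K}-\int\rho(n-1)\partial_tq=\dot{\mathcal K}+O^*(\varepsilon/d).$$

All the errors are smaller than $h^{1/9}\Sigma^*$, because $13/8>1/9+3/2$. This proves Eq. (17). ∎

### Step 3. The position of the vortex

Let $\chi_0\in C_c^\infty(-1,1)$ equal 1 near 0, and let $c$ be small. Define

$$X^1=x_1e_1\,\chi_0\!\left(\frac{x_1^2-b_1^2}{c\,b_1^2}\right)\chi_0\!\left(\frac{x_2^2-b_2^2}{c\,b_1|b|}\right),$$

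and define $X^2$ by exchanging the indices. In $Q$, the field $X^k$ is supported within $Cb_k$ of $b$ and varies on the scale $b_k$. It is a test field with $p=b_ke_k$, and its corrected field satisfies $\|Z^k\|_\infty\le Cb_k$. Equation (14) becomes

$$I_b(Z^k)=2\pi\rho_0(b)\,b_k\left[e_k^\perp\cdot(\xi-b)+O^*(\varepsilon h^{-3/2})\right]. \tag{18}$$

We fix $b(t)$ by the conditions $I_b(Z^1)=I_b(Z^2)=0$.

For clean initial data, Eq. (18) and the Poincaré-Miranda theorem give a solution in the square of half-side $\varepsilon h^{-2}$ about $\xi$. Moving $b$ to that point changes $H$ by only $O^*(h^{10})$.

As in Lemma 2, the derivative of $I_b(Z^k)$ with respect to $\ln b_l$ is

$$-2\pi\rho_0(b)\,b_kb_l\,e_k^\perp\cdot e_l+O^*(h^9b_1b_2).$$

This matrix is invertible. The implicit function theorem continues $b(t)$ as a $C^1$ path while the defining inequalities of a quadrupole hold strictly.

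Along this path Eq. (18) gives $J_b\lesssim\varepsilon h^{-3/2}$, so the condition on $J_b$ is never saturated. Equation (16), with $\dot I=0$, gives $w\lesssim1$ and the first formula of Eq. (9).

Since $|H(b)-E|\le h$ and $E=\pi(1-\alpha)L+O(1)$, Eq. (6) gives

$$\ln d=-L\,\frac{\alpha-U(b)}{1-U(b)}+O(1). \tag{19}$$

This is the second formula of Eq. (9). It implies $U\le\alpha+O(1/L)$ and $d\ge c\varepsilon^\alpha$, so the conditions (7) are never saturated either. It remains only to keep $\Sigma$ below $h^{5/4}$.

### Step 4. Growth of the excess energy

We need better test fields near the $x_1$-axis. Let $\omega$ be smooth and nonincreasing, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Put

$$W_{a,x'}(x)=(x-x')\,\omega\!\left(\frac{\ln(|x-x'|/a)}{\ln L}\right).$$

This is a dilation about $x'$, cut off slowly between radii $a$ and $La$. Its gradient is $\omega\,\mathrm{Id}+O(1/\ln L)$.

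Let $\bar b=(b_1,0)$ and assume $b_2\le b_1/L^2$. On $Q$ define

$$\tilde X^1=W_{2b_1,\,0}-W_{b_1/2L,\,\bar b}\quad\text{if }b_1\le L^{-2},\qquad \tilde X^2=W_{2b_2,\,\bar b}-W_{b_2/2L,\,b}\quad\text{if }b_2\le L^{-2}.$$

These are test fields, and $\tilde X^k=b_ke_k$ for $|y|\le d/4L$.

In each difference, the second term is supported where the first is an exact dilation. Hence $\nabla\tilde X^k=\lambda(x)\,\mathrm{Id}+O(1/\ln L)$ with $\lambda\ge0$. Moreover $|\tilde X^k|\le C/L$, and the core correction has gradient $O(b_k)$. These fields therefore have

$$\theta\le C/\ln L.$$

For each $k$, choose $X^k$ or $\tilde X^k$. Let $I^k$, $\mathcal K^k$ and $\mathcal Q^k$ be the corresponding quantities of Lemma 2, and set

$$\mathcal F=\Sigma^*-\sum_k\sigma_k(I^k-\mathcal K^k).$$

We have $\sigma_k\lesssim s$, $\dot\sigma_k\lesssim s^2$ and $s|b|=1/d$. Hence $\mathcal F=\Sigma^*+O^*(h^9)$. In particular, changing the choice of fields changes $\mathcal F$ by a factor $1+o(1)$.

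Now $\sum_k\sigma_kb_ke_k=V$ and $2\pi\rho_0V\cdot\dot b^\perp=-\dot H=\dot\Sigma^*$. The leading terms in Eq. (17) thus cancel, leaving

$$\dot{\mathcal F}=-\sum_k\sigma_k\mathcal Q^k+O^*(sh^9).$$

Therefore

$$\frac{d}{dt}\ln\mathcal F\le C\sum_k\theta_k|\sigma_k|+sh. \tag{20}$$

Here $\theta_k=1/\ln L$ if $\tilde X^k$ is used and $\sigma_k\ge0$, and $\theta_k=1$ otherwise. For $\alpha\le1/2$, the constant $C$ depends only on $\Lambda$.

### Step 5. The cycle

Introduce a new time by $d\tau=s\,dt$, denote $d/d\tau$ by a prime, and put $z=\ln(b_1/b_2)$. Equations (8), (9) and (19) divide the motion into three kinds of zone.

*Central zone, $|b|\le L^{-2}$.* Here $d\asymp\varepsilon^\alpha$ and $|z|\le\alpha L$. Both $z'$ and $(|\sigma_1|+|\sigma_2|)/s$ equal $\frac12+O(L^{-2})$. The crossing takes $\tau\le4\alpha L+O(1)$.

*Axial zones, $|b|\ge L^{-2}$ and $d\le L^{-5}$.* Near the $x_1$-axis, $(\ln b_1)'=\frac12+o(1)$, so the crossing takes $\tau=O(\ln L)$. Also $\sigma_2\ge-Cs$, and $\ln b_2$ increases by at most $\alpha L$. Hence $\int|\sigma_2|\,dt\le\alpha L+O(\ln L)$. The zone near the $x_2$-axis is the same with the indices exchanged and time reversed.

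*Arc zone, $d\ge L^{-5}$.* Here $U=\alpha+O(\ln L/L)$ and $|z|=O(\ln L)$. Also

$$z'=-\Theta U/\rho_0+O(1)\le-cL.$$

The crossing takes $\tau=O(\ln L/L)$, and $\int|\sigma_k|\,dt=O(\ln L)$.

On the boundaries $|b|=L^{-2}$ and $d=L^{-5}$, the quantity defining the boundary increases on the $x_1$ side and decreases on the $x_2$ side. The zones are therefore visited in the order required of a cycle.

When $z$ returns to its value at $b^0$ in the arc zone, $b$ is within $h$ of $b^0$. Indeed, $H(b)=H(b^0)+O(h^{5/4})$, and the radial derivative of $H$ is of order $L$ there. Over one cycle,

$$\int s\,dt=O(L),\qquad \int(|\sigma_1|+|\sigma_2|)\,dt\le4\alpha L+O(\ln L).$$

*Proof of (iii).* Use $X^1$ and $X^2$ throughout. By Eq. (20), during $N_c$ cycles

$$\Sigma^*\le Ch^{4/3}\varepsilon^{-5CN_c\alpha}.$$

For $\alpha\le1/2$ we have $h\le\varepsilon^{1/48}$. The right side is thus $o(h^{5/4})$ when $N_c\alpha\le c_*$ and $c_*$ is small enough. The continuation of Step 3 cannot stop before the cycles are complete.

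*Proof of (ii).* Start at $b^c$ and go forward in time. Choose the fields as follows.

| Part of the path | Fields | $\int\sum_k\theta_k\lvert\sigma_k\rvert\,dt$ |
|---|---|---|
| Central zone, $z\le2\ln L$ | $X^1,\ X^2$ | $O(\ln L)$ |
| Rest of the central zone | $\tilde X^1,\ X^2$ | $O(L/\ln L)$ |
| Zone along the $x_1$-axis | $X^1,\ \tilde X^2$ | $O(L/\ln L)$ |
| Arc zone | $X^1,\ X^2$ | $O(\ln L)$ |

In the second row, $0<\sigma_1\le s$ and $|\sigma_2|\le CL^{-2}s$. In the third row, $\sigma_1$ and the negative part of $\sigma_2$ are $O(s)$, over a $\tau$-interval of length $O(\ln L)$. Equation (20) gives

$$\Sigma^*(t)\le\Sigma^*(0)\,e^{CL/\ln L}=\Sigma^*(0)\,\varepsilon^{-o(1)}. \tag{21}$$

The solution therefore remains a quadrupole until it reaches the ray through $b^0$.

For negative times, apply the same argument to $\overline{\psi(x_2,x_1,-t)}$. This function solves Eq. (1) with the trap axes exchanged, and it again has a positive vortex in $Q$. The two halves together form a cycle.

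*Proof of (i).* Apply (ii) to the explicit state constructed after Eq. (7), placed at $b^c$. It has $\Sigma^*\le2h^{3/2}$. By Eq. (21), $\Sigma\le h^{4/3}$ throughout, and Step 3 gives $J_b\le\varepsilon h^{-2}$.

*Proof of Eq. (10).* The distance between nearest vortices is $2\min(b_1,b_2)\ge2d$. By Eq. (6),

$$\ln\frac{2d}{\varepsilon}\ge\frac{E-\gamma}{\pi}+cL|b|^2-C|b|-o(1)\ge\frac{E-\gamma}{\pi}-o(1).$$

At $|b|=L^{-2}$ equality holds up to $o(1)$, and $\min(b_1,b_2)/d\to1$. This gives $\ell_{\min}$.

The central and axial zones take a time $\int b_1b_2\,d\tau=O(L^{-4})$. In the arc zone write $b=\sqrt U(\cos\vartheta,\Lambda^{-1}\sin\vartheta)$. The formula for $z'$ becomes

$$\dot\vartheta=\frac{\Lambda\Theta}{\rho_0}\left(1+O(1/L)\right)=\frac{\Lambda L}{1-\alpha}\left(1+O(\ln L/L)\right).$$

The angle covered is $\pi/2+O(L^{-5})$, which gives $T$. ∎

### Consequences for the regime boundaries

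For an isotropic trap, Eq. (10) reads in physical units

$$\ell_{\min}\asymp\zeta\left(\frac{R_{TF}}{\zeta}\right)^{1-r_0^2/R_{TF}^2},\qquad T\simeq\frac{\pi m\,(R_{TF}^2-r_0^2)}{2\hbar\ln(R_{TF}/\zeta)}.$$

At any fixed $r_0/R_{TF}<1$, the vortices in these cycles stay arbitrarily many healing lengths apart as $N\to\infty$.

Suppose that the regime is determined by the radius alone, as proposed in Ref. [6], even just among clean states. By part (i), the lower edge of the annihilation and exchange regimes must then satisfy $r_0/R_{TF}\to1$. The proportional law with coefficients $0.71$ and $0.72$ cannot hold for large condensates, and neither can any other coefficient below 1. In an anisotropic trap the same conclusion holds with $U(b^0)$ in place of $r_0^2/R_{TF}^2$.

This does not conflict with the simulations themselves. Their main parameter set has $\varepsilon\approx1/69$, so that $(1-\alpha)L\approx2$ at the observed boundary. If recombination ends when $\ell_{\min}$ falls to a few healing lengths, as in Ref. [5], the boundary should obey $1-r_0^2/R_{TF}^2\sim\mathrm{const}/\ln(R_{TF}/\zeta)$. Such a slow drift would look like proportionality over a limited range of sizes. This last rate is a conjecture and is not proved here.

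The theorem has three limits.

- For large $\alpha$ it covers every clean state at the moment of collision, but on the starting arc it covers only the states that these generate. We have not excluded amplification of sound during the inward motion of an arbitrary clean state.
- It assumes the two reflection symmetries and a small excess energy. It does not cover states imprinted with the free-space phase used in Ref. [6].
- The constant $c_*$ and the required smallness of $\varepsilon$ are not evaluated.

## Conclusion

We have derived the recombination of a trapped vortex quadrupole from the GP equation, continuing the dynamics beyond the collision at which the theorem of Ref. [11] stops. Recombining solutions exist at every radius inside the TF cloud and for every trap anisotropy. At small radii, every clean quadrupole recombines. Conservation of energy fixes the closest approach, and the precession along the outer arc fixes the period. The reported proportionality of the regime boundaries to $R_{TF}$ therefore cannot extend to large condensates. It remains open to prove recombination for all clean incoming states at large radii, and to describe annihilation and exchange near the edge of the cloud.
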